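\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tA}{\tilde A}

\title{Secure Transmission of a Gaussian Source When the Eavesdropper Has the Better Side Information and the Noisier Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian source is sent over a Gaussian wiretap channel, and both the legitimate receiver (Bob) and the eavesdropper (Eve) have side information. Villard, Piantanida and Shamai found the optimal tradeoff between distortion and equivocation in all cases but one: Bob has the better channel and the worse side information. They solved that case when Bob has no side information at all. We study it for arbitrary side information. A hybrid scheme that hides its analog part behind random rotations comes within $0.21$ bit of the optimal equivocation for all parameters. A new converse, based on repeated resampling from the posterior law of the source, shows that this scheme is optimal to first order in Bob's side-information SNR. It also shows that Wyner--Ziv coding followed by wiretap coding is optimal to every polynomial order as Bob's SNR approaches Eve's. Nevertheless, whenever some leakage is unavoidable, the known outer bound is never tight and the known digital scheme is never optimal. Near the threshold of perfect secrecy, we determine the leakage up to a universal constant factor. The exact region remains open.
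\end{abstract}

\section{Introduction}

A sensor (Alice) observes a source and describes it to a legitimate receiver (Bob) over a noisy link. An eavesdropper (Eve) overhears the link through another noisy channel. Each receiver also has its own noisy measurement of the source. Alice must meet a distortion constraint at Bob, and she wants Eve to learn as little as possible.

The problem combines the wiretap channel \cite{wyner,ck} with source coding with side information \cite{wz}. Merhav \cite{merhav} proved that separation holds when Eve's channel and side information are both degraded versions of Bob's. Villard, Piantanida and Shamai \cite{vps} gave a general outer bound, a digital scheme and a hybrid digital/analog scheme. In the quadratic Gaussian setting they proved that separation holds if Bob has the better side information or Eve has the better channel. In the remaining case they proved that their hybrid scheme is optimal when Bob has no side information \cite[Theorem~4]{vps}, and they left the general case open. Related work treats vector sources over a noiseless link \cite{eu}, side information at Bob only \cite{bp}, semantic sources \cite{kmt} and two-phase transmission \cite{cbg}. To our knowledge, the bounds of \cite{vps} for the open case have not been improved.

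In this paper we consider that case. The outer bound of \cite{vps} is a natural candidate for the answer, because Gaussian Wyner--Ziv coding has no rate loss. We prove that it is not the answer at any distortion level that forces a leakage. We also prove that the digital scheme is suboptimal at every such level. We then give a closed-form inner bound that is always within $0.21$ bit of the optimum. It is exact to first order at both ends of the range of Bob's side information, so \cite[Theorem~4]{vps} becomes the leading term of an expansion. Finally, we find the order of the leakage near the threshold of perfect secrecy. There the earlier outer bound can underestimate the leakage by an unbounded factor.

Our scheme has the two layers and the dummy randomness of \cite[Theorem~3]{vps}; see also \cite{wnc,mlk} for hybrid coding. What is new is a codeword-dependent rotation, and the use of Hermite polynomials as analog maps. Hermite perturbations of Gaussian inputs were used for other networks by Abbe and Zheng \cite{az}. Our converse adapts two known ideas. The first is the log-convexity of noise stability, used by O'Donnell, Wu and Zhou \cite{owz} for hashing. The second is Borell's reverse hypercontractivity \cite{borell}, used for coding converses in \cite{lvv}.

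Section~\ref{sec:main} defines the problem and states the results. Section~\ref{sec:inner} proves the inner bound. Section~\ref{sec:resampling} develops the resampling inequality, from which Sections~\ref{sec:outer}--\ref{sec:threshold} derive the three converses. Section~\ref{sec:summary} lists what remains open.

\subsection*{Notation}

Logarithms are natural. The letter $e$ always denotes an SNR. We write $g_s=s/(1+s)$, with $g_\infty=1$, and $\KL(\cdot\|\cdot)$ for relative entropy. For a random vector $F\in\mathbb R^n$, let $\mmse(F|T)=\frac1n\bE|F-\bE[F|T]|^2$. Let $F(s)=sF+W_s$, where $W$ is a standard Brownian motion independent of everything else, and let $F(\infty)=F$. Thus $F(s)$ is the output of a Gaussian channel at SNR $s$. It is a sufficient statistic for the outputs at lower SNRs, and we regard it as containing them. Standard facts about this channel are collected in Lemma~\ref{lem:facts} of Appendix~\ref{app:facts}.

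\section{Problem Definition and Main Results}
\label{sec:main}

\subsection{Problem Definition}

The source $A^n$ is i.i.d.\ $\cN(0,1)$. Bob and Eve observe it in Gaussian noise of powers $P_B$ and $P_E$, and obtain $B^n$ and $E^n$. A stochastic encoder maps $A^n$ to $X^n$. Bob and Eve observe $X^n$ in Gaussian noise of powers $P_Y$ and $P_Z$, and obtain $Y^n$ and $Z^n$. Bob computes an estimate $\hat A^n$ from $(B^n,Y^n)$.

\begin{definition}[Achievability \cite{vps}]
\label{def}
A pair $(D,D_E)$ is achievable if, for each $\varepsilon>0$, some code satisfies
\[
\tfrac1n\bE|X^n|^2\le P+\varepsilon,\qquad
\tfrac1n\bE|A^n-\hat A^n|^2\le D+\varepsilon,\qquad
\tfrac1n I(A^n;E^nZ^n)\le\tfrac12\log\tfrac1{D_E}+\varepsilon .
\]
The largest $D_E$ achievable at distortion $D$ is denoted by $D_E^*$.
\end{definition}

The last condition says that Eve's equivocation rate is at least the entropy of a Gaussian variable of variance $D_E$. The set of achievable pairs is closed. Put
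\[
b=\frac1{P_B},\quad e=\frac1{P_E},\quad y=\frac P{P_Y},\quad z=\frac P{P_Z},\quad
\kappa=\frac{g_y}{g_z}=\frac{P+P_Z}{P+P_Y},
\]
and scale the channel input so that $P=1$. Throughout the paper we assume the open case of \cite{vps}:
\[
0<b<e,\qquad 0<z<y .
\]
Then $1<\kappa<1+1/z$. We describe the distortion by the number $\tau$ defined by
\[
1+\tau=\frac{1+z}{(1+b)(1+y)D}.
\]
The least achievable distortion corresponds to $\tau=z$. For $\tau\le0$, the Wyner--Ziv rate does not exceed the secrecy capacity, and $D_E^*=1/(1+e)$. For $0<\tau\le z$ we define $\Lambda$ by
\begin{equation}
\frac1{D_E^*}=1+e+\tau\Lambda .
\end{equation}
The least possible leakage $\frac1nI(A^n;Z^n|E^n)$ is then $\frac12\log\big(1+\frac{\tau\Lambda}{1+e}\big)$. In this notation, the outer bound \cite[Proposition~8]{vps} reads $\Lambda\ge1+b$. Wyner--Ziv coding followed by wiretap coding gives $\Lambda\le1+e$, and \cite[Theorem~4]{vps} states that $\Lambda=1$ when $b=0$.

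\subsection{Inner and Outer Bounds}

Define
\[
S=\sum_{i=0}^\infty\min\{g_e^{\,i},\ \kappa g_b^{\,i}\}.
\]
If $\kappa g_b\le g_e$, then $S=1+\kappa b$. Otherwise $S<1+\min\{e,\kappa b\}$.

\begin{theorem}[Inner bound]
\label{th:inner}
For each $\tau\in(0,z]$, we have $\Lambda\le1+\kappa b$ and $\Lambda<1+e$. Moreover, $\limsup_{\tau\to0}\Lambda\le S$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inner}.
\end{IEEEproof}

\begin{theorem}[Outer bound]
\label{th:outer}
For each $p\ge1$ there is a constant $K$, depending only on $p$ and $\kappa$, such that for each $\tau\in(0,z]$ and each $s\in[b,e]$,
\begin{equation}
\label{eq:outer}
\frac1{D_E^*}\ \ge\ e-s+(1+s)(1+\tau)^{1-(Kx)^p},
\qquad\text{where } x=1-\frac{\log g_s}{\log g_b}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outer}.
\end{IEEEproof}

The choice $s=b$ gives back the outer bound of \cite{vps}. To compare with their digital scheme, we need its performance when $b>0$.

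\begin{proposition}[Digital scheme]
\label{prop:digital}
Every pair in the digital region of \cite[Theorem~2]{vps} satisfies $1/D_E\ge1+e+\tau\min\{1+e,\kappa(1+b)\}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:digital}.
\end{IEEEproof}

\begin{corollary}
\label{cor}
For each $\tau\in(0,z]$,
\[
1+b<\Lambda<\min\{1+e,\ \kappa(1+b)\}.
\]
Hence the outer bound of \cite{vps} is never tight, and their digital scheme is never optimal. The equivocation given by $1/D_E=1+e+\tau(1+\min\{e,\kappa b\})$ is achievable, and it is within $\frac12\log_2\frac43<0.21$ bit of the optimum.
\end{corollary}
\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{th:inner}. Take $p=2$ in Theorem~\ref{th:outer} and let $s\downarrow b$. The right side of \eqref{eq:outer} is $1+e+\tau(1+s)-O((s-b)^2)$, which exceeds $1+e+\tau(1+b)$ for some $s$. Finally, let $m=\min\{e,\kappa b\}\le b(1+1/z)$. The ratio of the inner and outer values of $1/D_E$ is at most
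\[
1+\frac{\tau(m-b)}{1+e+\tau(1+b)}\le1+\frac{z(m-b)}{m+zb}\le1+\frac1{1+z+1/z}\le\frac43 .
\]
\end{IEEEproof}

\subsection{Special Cases}

The closed form $1+\min\{e,\kappa b\}$ is exact to first order at both ends of the range $0<b<e$.

\begin{theorem}[First-order characterization]
\label{th:first}
Fix $e$, $y$, $z$ and $\tau\in(0,z]$. Then
\begin{align}
\Lambda&=1+\kappa b+o(b) &&\text{as } b\downarrow0, \label{eq:first0}\\
\Lambda&=1+e-O\big((e-b)^p\big) &&\text{as } b\uparrow e,\text{ for each } p\ge1. \label{eq:firste}
\end{align}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{th:inner} gives both upper bounds. The lower bound in \eqref{eq:firste} is \eqref{eq:outer} with $s=e$, since then $x=O(e-b)$. The lower bound in \eqref{eq:first0} is proved in Section~\ref{sec:first}.
\end{IEEEproof}

The next theorem shows that $S$ gives the order of the leakage near the threshold $\tau=0$, for all values of the parameters.

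\begin{theorem}[Leakage near perfect secrecy]
\label{th:threshold}
For each $\tau\in(0,z]$, we have $\Lambda\ge S/24$. If $b$ is fixed, $\kappa\to\infty$ and $e/\log\kappa\to\infty$, then, uniformly in $\tau$,
\[
\Lambda\ge(1-o(1))S\qquad\text{and}\qquad S=(1+o(1))\frac{\log\kappa}{\log(1+P_B)}.
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:threshold}.
\end{IEEEproof}

In this regime the bound $\Lambda\le S$ at $\tau\to0$ is therefore asymptotically exact. It grows like $\log\kappa$, while the earlier outer bound $1+b$ stays fixed.

\section{Proof of Theorem~\ref{th:inner} (Inner Bound)}
\label{sec:inner}

\subsection{Hybrid Coding With Random Rotations}

A \emph{test channel} consists of the following objects.
\begin{itemize}
\item A number $q\ge1$ and a decomposition $A=A_0+\tA$ into independent centered Gaussian variables, where $\tA$ has variance $1/q$.
\item A random vector $V$ that has a conditional density given $\tA$, with $I(V;\tA)<\infty$ and $(\tA,V)$ independent of $A_0$.
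\item A function $X_0$ of $(\tA,V)$ that has a density and satisfies $\bE X_0^2=1$.
\end{itemize}
For a test channel, define
\[
\Phi(s,t)=q\exp\big\{2I(\tA V;\tA(s)X_0(t))\big\},\qquad
\Psi=\exp\big\{2I(V;X_0(z)|\tA)\big\}.
\]

\begin{proposition}[Rotated hybrid scheme]
\label{prop:hybrid}
Suppose that, given $(V,\tA(b),X_0(y))$, the variable $\tA$ is Gaussian with variance $D$. If
\[
\Phi(b,y)<(1+b)(1+y)\qquad\text{and}\qquad\rho:=\min\{D\,\Phi(b,y),\Psi\}>1,
\]
then $(D,\rho/\Phi(e,z))$ is achievable.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:hybrid}.
\end{IEEEproof}

The first layer carries the coarse description $A_0$ together with a rotation, which is applied to a block of symbols $X_0$. Eve may learn this layer. The rotation makes the channel input nearly independent of $B$, so that Bob's side information and his channel are both fully used. The second layer $V$ is protected by dummy randomness.

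\subsection{Linear Test Channel}

Let $w\in(0,1)$ and $u=1-w$. With $N\sim\cN(0,1)$ independent of the source, take
\[
V=\alpha\tA+\sqrt w\,N,\qquad X_0=\sqrt{qu}\,\tA+\sqrt w\,N .
\]
All variables are jointly Gaussian, and
\[
\Phi(s,t)=q(1+t)+s(1+tw),\qquad \Psi=1+zw,\qquad
\frac1D=q+b+\frac{\alpha^2}w+y(\sqrt{qu}-\alpha)^2 .
\]
As $\alpha$ varies, $1/D$ takes every value that is at least $\Phi(b,y)/(1+yw)$. Since $z<y$, we can choose $\alpha$ so that $D\,\Phi(b,y)=1+zw$.

For $\tau<z$, choose $w$ so that $1+zw=(1+z)/(1+\tau)$. Then $u=\tau/((1+\tau)g_z)$. Let $q\uparrow1+bg_yu$, so that $\Phi(b,y)\uparrow(1+b)(1+y)$. The distortion tends to the value that corresponds to $\tau$, and
\[
\frac{\Phi(e,z)}\rho=e+q(1+\tau)\ \longrightarrow\ 1+e+\tau(1+\kappa b).
\]
Hence $\Lambda\le1+\kappa b$. The case $\tau=z$ follows because the region is closed.

\begin{remark}
The choice $q=1$ gives the variables of \cite[Proposition~9]{vps}. The same computation then yields the coefficient $1/(1-\kappa g_b)$ in place of $1+\kappa b$, provided that $\tau\le z(1-\kappa g_b)$. This is larger by $O(b^2)$, so \eqref{eq:first0} shows that the scheme of \cite{vps} is also first-order optimal when $\tau<z$. At the least distortion, however, their proposition forces $w=1$ and gives only $1+e$.
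\end{remark}

\subsection{Hermite Test Channel}

Fix an integer $j\ge1$ and let $\tau<z$. Put $a=1/(1/D-b)$ and $r=1-a$. Then $a$ stays in a compact subset of $(0,1)$ as $\tau$ varies. Write $\tA=A_1+A_2$, with independent Gaussian terms of variances $1/q-a$ and $a$. Let $F$ be the Hermite polynomial of degree $j$ in the standardized $A_1$, scaled so that $\bE F^2=1$. For small $u>0$, take
\[
V=(A_1,N),\qquad X_0=\sqrt u\,F+\sqrt{1-u}\,N .
\]
Given $(V,\tA(b),X_0(y))$, the variable $\tA$ is Gaussian with variance $1/(1/a+b)=D$.

The squared correlation of $A_1$ and $\tA(s)$ is $c_s=(1-qa)s/(q+s)$, so $\mmse(F|\tA(s))=1-c_s^{\,j}$. By the chain rule and Lemma~\ref{lem:facts}(d),
\begin{align*}
2I(X_0;X_0(t)|\tA(s))&=\log(1+t-tu)+2I\Big(F;F\big(\tfrac{tu}{1+t-tu}\big)\Big|\tA(s)\Big)\\
&=\log(1+t)-g_tu\,c_s^{\,j}+O(u^2).
\end{align*}
The error term is uniform in $q$ and $\tau$. Therefore
\[
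\log\Phi(s,t)=\log\big[(q+s)(1+t)\big]-g_tu\,c_s^{\,j}+O(u^2),\qquad
\log\Psi=\log(1+z)-g_zu\,c_\infty^{\,j}+O(u^2).
\]
The function $\Phi(b,y)$ is continuous in $q$. For small $u$, it is less than $(1+b)(1+y)$ at $q=1$, and it first reaches that value at a point
\[
q^*=1+(1+b)g_yu\,(rg_b)^j+O(u^2).
\]
Let $q\uparrow q^*$. Then $D\,\Phi(b,y)\to(1+z)/(1+\tau)>1$ and $c_s=rg_s+O(u)$. Put
\[
\omega=g_zr^ju,\qquad \chi_j=g_e^{\,j}-\kappa\,\frac{1+b}{1+e}\,g_b^{\,j}.
\]
Proposition~\ref{prop:hybrid} now gives
\begin{equation}
\label{eq:hermite}
\log\frac1{D_E^*}\le\log(1+e)+\max\{\log(1+\tau),\omega\}-\chi_j\omega+O(u^2).
\end{equation}

Since $g_e>g_b$, we have $\chi_j>0$ for large $j$. With such a $j$ and a small $u$, \eqref{eq:hermite} gives $1/D_E^*<(1+e)(1+\tau)$, that is, $\Lambda<1+e$. The gap is uniform for $\tau$ near $z$, so the conclusion also holds at $\tau=z$.

Finally, let $\tau\to0$ and choose $u$ so that $\omega=\log(1+\tau)$. Then \eqref{eq:hermite} gives
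\[
\limsup_{\tau\to0}\Lambda\le(1+e)(1-\chi_j)=\sum_{i<j}g_e^{\,i}+\kappa\sum_{i\ge j}g_b^{\,i}.
\]
The minimum of the right side over $j\ge1$ is $S$. This proves Theorem~\ref{th:inner}.\hfill$\blacksquare$

\section{A Resampling Inequality}
\label{sec:resampling}

\subsection{Definitions}

Fix a code of length $n$, and drop the superscript $n$. We may assume that $\bE|X|^2\le n$, since a small excess of power can be removed by leaving a small fraction of the blocks silent. The constants below depend neither on the code nor on $n$. The slack $\varepsilon$ of Definition~\ref{def} can therefore be made negligible once the other parameters are fixed, and we omit it. Only the laws of $(A,B,Y)$ and $(A,E,Z)$ matter, so we take
\[
B=A(b),\qquad E=A(e),\qquad Z=X(z),\qquad Y=X(y).
\]

A \emph{side information at level} $t\le z$ is a pair $T=(X(t),U)$, where $U$ is generated from $(A,X(t))$ and independent randomness. For such a $T$, define
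\begin{align*}
\Pi_T(s)&=\exp\big\{\tfrac2nI(A;A(s)\,T)\big\},\\
\delta_T&=\log\tfrac{1+y}{1+t}-\tfrac2nI(X;Y|BT),\\
\xi_T(s)&=(1+t)^2\big[\tfrac1{1+t}-\mmse(X|A(s)\,T)\big].
\end{align*}
Since $\mmse(X|T)\le1/(1+t)$, both $\delta_T$ and $\xi_T$ are nonnegative. The first is the part of Bob's channel that goes unused. The second measures how well $X$ can be predicted from the source. We write $\Pi=\Pi_Z$, so that the code achieves $1/D_E=\Pi(e)$.

\begin{lemma}
\label{lem:basic}
If $T$ is at level $z$, then $\Pi_T(s)-s$ is nondecreasing, and
\begin{equation}
\label{eq:basic}
\Pi_T(b)\ge(1+b)(1+\tau)\exp(\delta_T).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim is Lemma~\ref{lem:facts}(c). For the second,
\[
\frac1D\le\exp\big\{\tfrac2nI(A;BTY)\big\}\le\Pi_T(b)\exp\big\{\tfrac2nI(X;Y|BT)\big\}=\Pi_T(b)\,\frac{1+y}{1+z}\exp(-\delta_T).
\]
\end{IEEEproof}

With $T=Z$ and $\delta_T\ge0$, this lemma gives $\Lambda\ge1+b$. To do better, we must show that $\delta_T$ cannot be small when Eve is able to predict $X$.

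\begin{lemma}
\label{lem:genie}
Let $M$ be a random variable such that the increment of the channel noise on $[t,y]$ is independent of $(A,X,B,T,M)$. Then
\[
\delta_T\ge(g_y-g_t)(1+t)^2\big[\tfrac1{1+t}-\mmse(X|MT)\big]-\tfrac2nI(M;Y|BT).
\]
\end{lemma}
\begin{IEEEproof}
Write $\mmse(X|MT)=\frac1{1+t}-\frac\xi{(1+t)^2}$. Then $I(X;Y|BT)\le I(M;Y|BT)+I(X;Y|BTM)$, and
\[
\tfrac2nI(X;Y|BTM)\le\log\big(1+(y-t)\mmse(X|MT)\big)=\log\tfrac{1+y}{1+t}+\log\big(1-(g_y-g_t)\xi\big).
\]
\end{IEEEproof}

\subsection{General Statement}

Let $\mu$ be a square-integrable function of $T$ with values in $\mathbb R^n$. Define
\[
G_s=\frac{A(s)-s\mu}{\sqrt{s(1+s)}},\qquad G_\infty=A-\mu,\qquad
v(s)=\tfrac2n\,\bE\KL\big(P_{G_s|T}\,\big\|\,\cN(0,I)\big).
\]
For $s'<s$, we have $G_{s'}=\sqrt{g_{s'}/g_s}\,G_s+\sqrt{1-g_{s'}/g_s}\,N$, where $N$ is standard Gaussian and independent of $(A,X,Y,T,G_s)$.

\begin{lemma}[Resampling inequality]
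\label{lem:resampling}
Let $0<s_-<s_+\le\infty$, with $s_+>b$ and $v(s_+)<\infty$. Put $\lambda=g_{s_-}/g_{s_+}$ and $\beta=g_b/g_{s_+}$. Let $k\ge1$ be an integer such that
\[
\epsilon:=\frac{\beta-\lambda^k}{\beta(1-\lambda^k)}>0 .
\]
Then
\begin{equation}
\label{eq:resampling}
\delta_T\ge(g_y-g_t)\,\xi_T(s_+)\left(\frac{\xi_T(s_-)}{\xi_T(s_+)}\right)^{k}-\frac k{2\epsilon}\big[v(s_+)-v(s_-)\big],
\end{equation}
where the first term is read as zero if $\xi_T(s_+)=0$.
\end{lemma}

We shall use two lower bounds on $\epsilon$. If $\lambda^k\le(1-\eta)\beta$, then $\epsilon\ge\eta$. If $\lambda^k\le\beta^{1+\eta}$, then $\epsilon\ge\eta/(1+\eta)$, by the concavity of $x\mapsto1-\beta^x$.

The proof uses the following coupling, which is an entropic form of a limiting case of reverse hypercontractivity \cite{borell}.

\begin{lemma}
\label{lem:coupling}
Let $\pi$ be a law on $\mathbb R^n$ and let $\theta\in(0,1)$. There is a coupling of $N\sim\cN(0,I)$ and $\tilde M\sim\pi$, measurable in $\pi$, such that
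\[
\bE\KL\big(P_{\tilde M|N}\,\big\|\,\cN(\sqrt\theta N,(1-\theta)I)\big)\le\frac{\KL(\pi\|\cN(0,I))}{1-\theta}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:coupling}.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:resampling}}

\subsubsection{The Chain}
Let $M_0=G_{s_+}$. Conditionally on $T$, generate a Markov chain $M_0,\dots,M_k$ with fresh randomness. The odd steps use the Gaussian kernel $P_{G_{s_-}|G_{s_+}}$, and the even steps use the posterior kernel $P_{G_{s_+}|G_{s_-}T}$. Given $T$, each consecutive pair then has the law of $(G_{s_+},G_{s_-})$ or of its reverse. Put $M=M_k$.

\subsubsection{Prediction}
Let $f=\bE[X|G_{s_+}T]-\bE[X|T]$. Let $\mathsf S$ be the conditional expectation operator from $L^2(G_{s_+},T)$ to $L^2(G_{s_-},T)$. Then $\bE[X|M_iT]-\bE[X|T]$ is obtained by applying $\mathsf S$ and $\mathsf S^*$ to $f$ alternately, $i$ times in all. Its squared norm is $\langle f,(\mathsf S^*\mathsf S)^if\rangle$. By the spectral theorem, the numbers
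\[
(1+t)^2\big[\tfrac1{1+t}-\mmse(X|M_iT)\big]=\xi_T(0)+\tfrac{(1+t)^2}n\langle f,(\mathsf S^*\mathsf S)^if\rangle
\]
are the moments of a nonnegative measure on $[0,1]$. The moments of orders $0$ and $1$ are $\xi_T(s_+)$ and $\xi_T(s_-)$. By Jensen's inequality, the moment of order $k$ is at least $\xi_T(s_+)(\xi_T(s_-)/\xi_T(s_+))^k$.

\subsubsection{Comparison With a Gaussian Chain}
Consider the reference chain whose every step is $m\mapsto\cN(\sqrt\lambda\,m,(1-\lambda)I)$. The odd steps of the two chains agree. By the chain rule for relative entropy, applied to $(G_{s_+},G_{s_-})$ in both orders, each even step contributes $\frac n2[v(s_+)-v(s_-)]$. Let $\pi$ be the conditional law of
\[
\tilde M=\frac{M-\lambda^{k/2}M_0}{\sqrt{1-\lambda^k}}
\]
given $(M_0,T)$. Under the reference chain this law would be $\cN(0,I)$. By data processing,
\begin{equation}
\label{eq:chainKL}
\bE\KL(\pi\|\cN(0,I))\le\frac k2\cdot\frac n2\,\big[v(s_+)-v(s_-)\big].
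\end{equation}

\subsubsection{Coupling With Bob's Side Information}
Put $\theta=1-\epsilon$. Given $(M_0,T)$, draw $(N,\tilde M)$ as in Lemma~\ref{lem:coupling}, independently of everything else, and define $B$ through
\[
G_b=\sqrt\beta\,M_0+\sqrt{1-\beta}\,N .
\]
The vector $N$ is standard Gaussian whatever the value of $(M_0,T)$. Hence $(A,X,Y,T,B)$ has its true law. The law of $(X,T,M)$ is also unchanged.

Since $\theta(1-\lambda^k)=\lambda^k(1-\beta)/\beta$, we have
\[
\lambda^{k/2}M_0+\sqrt{1-\lambda^k}\,\sqrt\theta\,N=\sqrt{\lambda^k/\beta}\;G_b .
\]
The reference law in Lemma~\ref{lem:coupling} therefore corresponds to a law $Q$ for $M$ that depends only on $(B,T)$. It follows that
\[
I(M;Y|BT)\stackrel{(a)}\le I(M;M_0|BT)\le\bE\KL(P_{M|M_0BT}\|Q)\stackrel{(b)}\le\frac n2\cdot\frac k{2\epsilon}\big[v(s_+)-v(s_-)\big],
\]
where
\begin{itemize}
\item step $(a)$ holds because $M$ and $Y$ are independent given $(M_0,B,T)$,
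\item step $(b)$ follows from Lemma~\ref{lem:coupling} and \eqref{eq:chainKL}.
\end{itemize}
Lemma~\ref{lem:genie} now gives \eqref{eq:resampling}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:outer} (Outer Bound)}
\label{sec:outer}

\subsection{A Differential Inequality}

Define
\[
d(s,t)=\log(1+t)-\tfrac2nI(X;X(t)|A(s)),\qquad d_B=d(b,y),\qquad d_\infty=d(\infty,z).
\]
For $s'\le s$, we have $d(s,t)-d(s',t)=\frac2nI(A(s);X(t)|A(s'))$. In particular,
\begin{equation}
\label{eq:Pid}
\Pi(s)=(1+s)\exp\{d_\infty-d(s,z)\}.
\end{equation}
By Lemma~\ref{lem:facts}(b), $d$ is nonnegative. It is nondecreasing and convex in $g_s$ and in $g_t$ separately, and $d(s,0)=0$. For $T=X(t)$, we have $\xi_T(s)=\partial d(s,t)/\partial g_t$ and $\delta_T=d_B-d(b,t)$. Convexity in $g_t$ gives the first of the following inequalities, and \eqref{eq:basic} with \eqref{eq:Pid} gives the second:
\begin{equation}
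\label{eq:star}
d(b,z)\le d_B/\kappa,\qquad d_\infty\ge\log(1+\tau)+d_B .
\end{equation}

Write $\varphi_s(\omega)=d(s,t)$, where $\omega=g_t/g_z\in[0,1]$. Apply Lemma~\ref{lem:resampling} with $T=X(t)$ and $\mu=0$. Then $v(s)=d(s,t)-d(0,t)$. Also $\delta_T\le d_B$ and $g_y-g_t\ge(\kappa-1)g_z$. We obtain, for each $\omega\in(0,1]$,
\begin{equation}
\label{eq:diff}
(\kappa-1)\,\varphi_{s_+}'\left(\frac{\varphi_{s_-}'}{\varphi_{s_+}'}\right)^k\le d_B+\frac k{2\epsilon}\,(\varphi_{s_+}-\varphi_{s_-}).
\end{equation}

\subsection{Iteration}

For $x\in[0,1]$, define $s(x)$ by $g_{s(x)}=g_b^{1-x}$. Thus $s(0)=b$ and $s(1)=\infty$. Take $s_+=s(2^{-i})$, $s_-=s(2^{-i-1})$ and $k=4$. Then $\lambda^4=\beta^2$, so $\epsilon\ge1/2$.

Put $\eta=2^{-p-1}$ and $c=1/(\eta^3(\kappa-1))$. At each $\omega$, either $\varphi'_{s_-}\le\eta\varphi'_{s_+}$, or \eqref{eq:diff} gives $\varphi'_{s_-}\le c(d_B+4\varphi_{s_+})$. In both cases,
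\[
\varphi'_{s_-}\le\eta\,\varphi'_{s_+}+c\,(d_B+4\varphi_{s_+}).
\]
Integrate this inequality, and use the norm $\|\varphi\|=\max_\omega\exp(-4c\omega/\eta)\varphi(\omega)$. The result is
\[
\|\varphi_{s_-}\|\le2^{-p}\|\varphi_{s_+}\|+c\,d_B .
\]
By induction, $\|\varphi_{s(2^{-i})}\|\le2^{-pi}d_\infty+2c\,d_B$. Since $d$ is nondecreasing in $s$, there is a constant $C\ge1$, depending only on $p$ and $\kappa$, such that
\begin{equation}
\label{eq:small}
d(s(x),z)\le C\,(x^pd_\infty+d_B)\qquad\text{for each }x\in(0,1].
\end{equation}

\subsection{End of Proof}

Let $\vartheta=(\kappa-1)/(2\kappa)$ and $K=C/\vartheta$. Let $s=s(x)\in[b,e]$, and suppose first that $Kx\le1$. The map $x\mapsto d(s(x),z)$ is convex and nonnegative. With \eqref{eq:star} and \eqref{eq:small}, this gives
\[
d(s,z)\le d(b,z)+\tfrac1K\,d(s(Kx),z)\le(1-\vartheta)d_B+\vartheta(Kx)^pd_\infty .
\]
By \eqref{eq:star} again,
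\[
d_\infty-d(s,z)\ge\big(1-\vartheta(Kx)^p\big)(d_\infty-d_B)\ge\big(1-(Kx)^p\big)\log(1+\tau).
\]
The resulting inequality is trivial when $Kx>1$, because its left side is nonnegative. Now use \eqref{eq:Pid} and $\Pi(e)\ge\Pi(s)+e-s$. This proves Theorem~\ref{th:outer}.\hfill$\blacksquare$

\section{Proof of the Converse Part of Theorem~\ref{th:first} (Weak Side Information at Bob)}
\label{sec:first}

Fix $e,y,z,\tau$, put $a=1/(1+\tau)$, and let $b\downarrow0$. For each $b$, take a nearly optimal code. By Theorem~\ref{th:inner}, it satisfies $\Pi(e)\le1+e+\tau+O(b)$. Lemma~\ref{lem:basic}, together with $\Pi(b)\exp(-b)\le\Pi(s)\le\Pi(b)$ for $s\le b$, gives
\begin{equation}
\label{eq:flat}
\Pi(s)=1+\tau+s+O(b)\qquad\text{uniformly for }s\in[0,e].
\end{equation}
We first construct a side information that Eve almost has already, and given which the source is nearly Gaussian. We then apply Lemma~\ref{lem:resampling} to it.

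\subsection{Choice of the Side Information}

Let $m(s)=\mmse(A|A(s)Z)$ and $\sigma=\sqrt b$. By Lemma~\ref{lem:facts}(a),(c) and \eqref{eq:flat},
\[
m(\sigma)\le\frac1\sigma\log\frac{\Pi(\sigma)}{\Pi(0)}\le a+O(\sigma),\qquad
m(2\sigma)\ge\frac1{\Pi(2\sigma)}\ge a-O(\sigma).
\]
Let $A'(\sigma)$ be a second observation of $A$ at SNR $\sigma$, with independent noise. Define
\[
F=\bE[A|A'(\sigma)Z],\qquad U=F(b^{3/4}),\qquad T=(Z,U).
\]
Both $F$ and $\bE[A|A(\sigma)Z]$ are at mean-square distance $m(\sigma)-m(2\sigma)$ per symbol from $\bE[A|A(\sigma)A'(\sigma)Z]$. Hence $\mmse(F|EZ)=O(\sqrt b)$, and
\begin{equation}
\label{eq:cheap}
I(U;A|EZ)+I(U;F|AZ)=I(U;F|EZ)\le n\,O(b^{5/4}).
\end{equation}
It follows that $\Pi_T(e)\le\Pi(e)+O(b^{5/4})$. Since $\Pi_T\ge\Pi$ and $\Pi_T(s)-s$ is nondecreasing, \eqref{eq:flat} also holds for $\Pi_T$. Then \eqref{eq:basic} gives $\delta_T=O(b)$.

Next, $I(U;A|Z)=\frac n2\log(\Pi_T(0)/\Pi(0))=nO(b)$. By \eqref{eq:cheap}, $I(U;F|Z)=nO(b)$ as well. Lemma~\ref{lem:facts}(a) then gives $\mmse(F|T)=O(b^{1/4})$. Since $\frac1n\bE|A-F|^2=m(\sigma)$, we conclude that $\mmse(A|T)\le a+o(1)$.

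Take $\mu=\bE[A|T]$. A direct computation gives
\[
v(s)=\log(1+s)-\log\frac{\Pi_T(s)}{\Pi_T(0)}+g_s\big(\mmse(A|T)-1\big).
\]
By Lemma~\ref{lem:facts}(a),(c), the second logarithm is at least $s/\Pi_T(s)$. Therefore
\begin{equation}
\label{eq:vsmall}
0\le v(s)\le o(b)\qquad\text{whenever }s=O(b).
\end{equation}

\subsection{Bounds on the Prediction}

Put $r=(1-a)/g_z$. There is a constant $C_0$ such that
\begin{equation}
\label{eq:xibounds}
rs-C_0b\le\xi_T(s)\le C_0s\qquad\text{for }b\le s\le\sqrt b .
\end{equation}
For the lower bound, the convexity of $d$ in $g_t$ and \eqref{eq:Pid} give
\[
\xi_T(s)\ge\xi_Z(s)\ge\frac{d(s,z)}{g_z}\ge\frac1{g_z}\log\frac{(1+s)\Pi(0)}{\Pi(s)},
\]
and we use \eqref{eq:flat}. For the upper bound, Lemma~\ref{lem:genie} with $M=A(s)$ gives $(g_y-g_z)\xi_T(s)\le\delta_T+s$.

\subsection{Choice of the Scale}

Fix $\eta\in(0,\frac12)$. For $i\ge1$, define $s_i$ and $\psi_i$ by
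\[
g_{s_i}=2^i(1-\eta)g_b,\qquad \xi_T(s_i)=(1-\eta)^2\,r\,g_{s_i}\exp(\psi_i).
\]
By \eqref{eq:xibounds}, there are an integer $i_0\ge1$ and a constant $C_1$, both independent of $b$, with the following property. For each fixed $i\ge i_0$, we have $\eta\le\psi_i\le C_1$ once $b$ is small.

Fix an integer $i_1>\max\{i_0,C_1i_0/\eta\}$. Then $\psi_{i_1}/i_1<\psi_{i_0}/i_0$. So some $i\in(i_0,i_1]$ satisfies $\psi_i/i\le\psi_{i-1}/(i-1)$, that is, $\psi_i+i(\psi_{i-1}-\psi_i)\ge0$. For this $i$,
\[
\xi_T(s_i)\left(\frac{\xi_T(s_{i-1})}{\xi_T(s_i)}\right)^i\ge(1-\eta)^2\,r\,g_{s_i}2^{-i}=(1-\eta)^3\,r\,g_b .
\]
Apply Lemma~\ref{lem:resampling} with $s_+=s_i$, $s_-=s_{i-1}$ and $k=i$. Here $\lambda^k=(1-\eta)\beta$, so $\epsilon\ge\eta$. Since $k\le i_1$, the last term of \eqref{eq:resampling} is $o(b)$ by \eqref{eq:vsmall}. Thus
\[
\delta_T\ge(1-\eta)^3(\kappa-1)(1-a)\,b-o(b).
\]

\subsection{End of Proof}

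By \eqref{eq:cheap} and Lemma~\ref{lem:basic},
\begin{align*}
\Pi(e)&\ge\Pi_T(b)+e-b-o(b)\\
&\ge(1+b)(1+\tau)+(1+\tau)\delta_T+e-b-o(b)\\
&\ge1+e+\tau\big[1+b+(1-\eta)^3(\kappa-1)b\big]-o(b).
\end{align*}
Since $\eta$ is arbitrary, $\Lambda\ge1+\kappa b-o(b)$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:threshold} (Leakage Near Perfect Secrecy)}
\label{sec:threshold}

Put $J=\log\kappa/\log(1/g_b)$. Splitting the series for $S$ at $\lceil J\rceil$ gives
\begin{equation}
\label{eq:Supper}
S\le\min\{1+e,\ J+2+b\}.
\end{equation}
For a given code, let $\ell=1-d(e,z)/d_\infty$. By \eqref{eq:Pid} and \eqref{eq:star},
\begin{equation}
\label{eq:ell}
\frac{\Pi(e)-1-e}\tau\ge(1+e)\,\ell\,\frac{\log(1+\tau)}\tau,\qquad\text{where }\tau\le z<\frac1{\kappa-1}.
\end{equation}
Take $s_+=\infty$ and $s_-=e$ in \eqref{eq:diff}, so that $\lambda=g_e$ and $\beta=g_b$. We have $d_B\le d_\infty$ and $\varphi_\infty-\varphi_e\le\ell d_\infty$. Integrating over $\omega$ and using Jensen's inequality gives
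\begin{equation}
\label{eq:key}
(\kappa-1)(1-\ell)^k\le1+\frac{k\ell}{2\epsilon}.
\end{equation}

\subsection{The Universal Constant}

If $\kappa\le4$, then $S\le\kappa(1+b)\le4\Lambda$. Let $\kappa>4$, and take $k=\lceil2\log g_b/\log g_e\rceil$. Then $\epsilon\ge1/2$ and $k\le3(1+e)\log(1/g_b)$.

If $\ell\le1/2$, then \eqref{eq:key} gives $\sqrt\kappa\le\kappa-1\le\exp(3k\ell)$, so $(1+e)\ell\ge J/18$. Since $\tau<1/3$, \eqref{eq:ell} gives in either case
\[
\Lambda\ge\tfrac56\min\Big\{\frac{1+e}2,\ \frac J{18}\Big\}.
\]
Together with $\Lambda\ge1+b$ and \eqref{eq:Supper}, this yields $S\le24\Lambda$.

\subsection{The Asymptotic Regime}

Fix $\eta>0$, and take $k=\lceil(1+\eta)\log g_b/\log g_e\rceil$. Then $\epsilon\ge\eta/(1+\eta)$ and $k\sim(1+\eta)\,e\log(1/g_b)$.

Suppose that $(1+e)\ell\le J$. Then $\ell\to0$ and $k\ell=O(\log\kappa)$, so \eqref{eq:key} gives $k\ell\ge(1-o(1))\log\kappa$. Hence, in either case, $(1+e)\ell\ge(1-o(1))J/(1+\eta)$. Since $\eta$ is arbitrary, \eqref{eq:ell} gives $\Lambda\ge(1-o(1))J$. Theorem~\ref{th:inner} and \eqref{eq:Supper} then show that $S=(1+o(1))J$.\hfill$\blacksquare$

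\section{Summary}
\label{sec:summary}

We have studied the Gaussian case left open in \cite{vps}. Whenever leakage is unavoidable, the optimum lies strictly between the outer bound and the digital scheme of that paper. The closed form $1+\min\{e,\kappa b\}$ is achievable and is within $0.21$ bit of the optimum. It is also exact to first order at both ends of the range of $P_B$. Near the threshold of perfect secrecy, the series $S$ gives the leakage up to a universal factor.

We have not determined $\Lambda$ exactly at any fixed point of the open case. Theorem~\ref{th:inner} shows that the closed form is not exact when $\kappa g_b>g_e$ and $\tau$ is small. We conjecture that $\Lambda=1+\kappa b$ whenever $\kappa g_b\le g_e$, and that $\Lambda\to S$ as $\tau\to0$ in general.

\appendices

\section{Facts on the Gaussian Channel}
\label{app:facts}

Let $F\in\mathbb R^n$ be square integrable, and let the noise in $F(\cdot)$ be independent of $(F,T)$. Put $i(s)=\frac2nI(F;F(s)|T)$ and $m(s)=\mmse(F|F(s)T)$. We use the identities of \cite{gsv,pp}:
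\[
i'=m,\qquad m'=-\tfrac1n\,\bE\operatorname{tr}\big[\operatorname{Cov}(F|F(s)T)^2\big].
\]
The second implies that $m'\le-m^2$.

\begin{lemma}
\label{lem:facts}
\begin{enumerate}
\item[(a)] The functions $i$ and $\exp(i)$ are concave, and $s\,m(s)\le i(s)\le\log(1+s\,m(0))$.
\item[(b)] If $m(0)\le1$, then $\log(1+s)-i(s)$ is a nonnegative, nondecreasing and convex function of $g_s$. Its derivative in $g_s$ is $(1+s)^2[\frac1{1+s}-m(s)]$.
\item[(c)] If $F\sim\cN(0,I)$ and $\Pi(s)=\exp\{\frac2nI(F;F(s)T)\}$ is finite, then $m(s)\ge1/\Pi(s)$, and $\Pi(s)-s$ is nondecreasing.
\item[(d)] If $n=1$, then $|i(s)-s\,m(0)|\le s^2\,\bE F^4$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a), which contains Costa's inequality \cite{costa}, follows from $i''=m'$ and $(\exp i)''=(m^2+m')\exp i$. For (b), the function $c(s)=1/m(s)-s$ is nondecreasing and at least $1$. The stated derivative equals $(1+s)(c-1)/(s+c)$, which is nondecreasing in both $s$ and $c$. For (c), the bound $m\ge1/\Pi$ is the maximum-entropy inequality, and so $\Pi'=\Pi m\ge1$. Part (d) follows from $|m'|\le\bE F^4$.
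\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:hybrid}}
\label{app:hybrid}

\subsection{Rotated Blocks}

Take $L$ independent copies of the test channel, and let $O$ be an independent Haar orthogonal matrix of size $L$. In this appendix, $A$ and $V$ denote the blocks of $L$ copies. Put
\[
U=(A_0^L,O),\qquad X=O\,X_0^L .
\]
Given $U$, the rotation can be undone. Hence
\begin{align*}
I(U;A)+I(AV;A(s)X(t)|U)&=\tfrac L2\log\Phi(s,t),\\
I(V;Z|AU)&=\tfrac L2\log\Psi,\\
I(V;BY|U)-I(V;A|U)&=I(AV;BY|U)-I(A;VBY|U)=\tfrac L2\log\big(D\,\Phi(b,y)\big).
\end{align*}

We claim that $I(X;Y|B)=\frac L2\log(1+y)-o(L)$. Let $G\sim\cN(0,I)$ be independent of everything else, and put $X'=X|G|/|X|$. The direction of $X$ is uniform and independent of $B$. So $X'$ is standard Gaussian and independent of $B$. By the law of large numbers, $\bE|X'-X|^2=o(L)$. Split the channel noise into two parts, of variances $\alpha$ and $1-\alpha$, and attach them to $X$ and to $X'-X$. By Lemma~\ref{lem:facts}(a),
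\[
\tfrac L2\log(1+y)=I(X';X'(y)|B)\le\frac{I(X;Y|B)}\alpha+\frac{y\,\bE|X'-X|^2}{2(1-\alpha)}.
\]
The claim follows by letting $L\to\infty$ and then $\alpha\uparrow1$.

Since $I(U;BY)=I(A;B)+I(X;Y|B)-I(AV;BY|U)$, we obtain
\[
I(U;BY)-I(U;A)=\frac L2\log\frac{(1+b)(1+y)}{\Phi(b,y)}-o(L).
\]
Fix $L$ so large that this is positive, and fix a rate $0<R_f<\frac L2\log\rho$.

\subsection{Encoding and Decoding}

We use the Poisson functional representation. Given a Poisson process with intensity $\nu\times\mathrm{Leb}$, each law $P\ll\nu$ selects a point of the process, and this point has law $P$. We need two results about it.
\begin{itemize}
\item Suppose that $\nu=P_U$, and that $U$ is selected by $P_{U|A}(\cdot|A)$, with $A$ independent of the process. Then the entropy of $U$ given the process is at most $I(U;A)+\log_2(I(U;A)+1)+4$, in bits \cite[Theorem~1]{leg}.
\item Suppose that an encoder selects by a conditional law $P$ whose argument is independent of the process. Suppose that a decoder selects by a conditional law $Q$, from an observation that is independent of the process given the encoder's argument and output. Then the two points differ with probability at most $\bE\min\{1,dP/dQ\}$ \cite[Lemma~2]{la}.
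\end{itemize}

We code over $l$ blocks, so that $n=lL$. The codebook $\cC$ consists of two independent Poisson processes. Alice selects $U^l$ from the first process by $P_{U|A}^{\otimes l}$. She draws a uniform index $r_f$ from $\lfloor\exp(lR_f)\rfloor$ values. The points of the second process are pairs $(v^l,r)$, with Lebesgue times uniform intensity. She selects $(V^l,r_f)$ from it by the product of $P_{V|AU}^{\otimes l}$ and the point mass at $r_f$. She then sends $X^l$. Averaged over $\cC$, the blocks $(A,U,V,X)$ are exactly i.i.d.\ with the law above, and $\bE|X^l|^2=n$.

Bob selects by $P_{U|BY}^{\otimes l}$, and then by the product of $P_{V|UBY}^{\otimes l}$ and the uniform law. We have $I(U;A)<I(U;BY)$ and $R_f+I(V;A|U)<I(V;BY|U)$. By the law of large numbers, Bob's error probability therefore vanishes as $l\to\infty$. In the same way, since $R_f<I(V;Z|AU)$, the index $r_f$ can be decoded from $(A^l,U^l,Z^l,\cC)$.

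\subsection{Distortion and Leakage}

Bob outputs the conditional mean of the source given the decoded $(U,V)$ and $(B,Y)$, clipped to a large fixed interval. Because of the clipping, decoding errors have a vanishing effect. The distortion is thus as close to $D$ as desired.

For the leakage, we have
\begin{align*}
I(A^l;E^lZ^l|\cC)
&\le H(U^l|\cC)+I(A^lV^lr_f;E^lZ^l|U^l\cC)-I(r_f;Z^l|A^lU^l\cC)\\
&\stackrel{(a)}\le l\,\big[I(U;A)+I(AV;EZ|U)-R_f\big]+o(l).
\end{align*}
Step $(a)$ uses the entropy bound above, the independence of $(r_f,\cC)$ and $(E^l,Z^l)$ given $(A^l,U^l,V^l)$, and Fano's inequality. As $R_f\uparrow\frac L2\log\rho$, the bound per symbol tends to $\frac12\log(\Phi(e,z)/\rho)$.

The averaged triple of power, distortion and leakage lies in the closed convex hull of the triples of the individual codebooks. Concatenating finitely many of these codebooks therefore removes the common randomness.\hfill$\blacksquare$

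\section{Proof of Lemma~\ref{lem:coupling}}
\label{app:coupling}

Assume that $\KL(\pi\|\cN(0,I))$ is finite. Let $\tilde M\sim\pi$ and $N_0=\sqrt\theta\,\tilde M+\sqrt{1-\theta}\,N'$, where $N'$ is an independent standard Gaussian vector. By the chain rule, $\KL(\pi\|\cN(0,I))=K_0+K_1$, where
\[
K_0=\KL(P_{N_0}\|\cN(0,I)),\qquad
K_1=\bE\KL\big(P_{\tilde M|N_0}\,\big\|\,\cN(\sqrt\theta N_0,(1-\theta)I)\big).
\]
By Talagrand's inequality \cite{talagrand}, there is an $N\sim\cN(0,I)$ with $\bE|N-N_0|^2\le2K_0$. We take the triangular coupling of \cite{talagrand}, which is measurable in $\pi$. We also take $N$ independent of $\tilde M$ given $N_0$.

For any law $P$ with mean $\bar x$, we have $|\bar x-m|^2\le2\sigma^2\KL(P\|\cN(m,\sigma^2I))$. Expanding the square in the Gaussian density then gives
\[
\KL(P\|\cN(m',\sigma^2I))^{1/2}\le\KL(P\|\cN(m,\sigma^2I))^{1/2}+\frac{|m-m'|}{\sqrt{2\sigma^2}}.
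\]
By the Minkowski and Cauchy--Schwarz inequalities,
\[
\bE\KL\big(P_{\tilde M|N_0}\,\big\|\,\cN(\sqrt\theta N,(1-\theta)I)\big)
\le\Big(\sqrt{K_1}+\sqrt{\tfrac{\theta K_0}{1-\theta}}\Big)^2\le\frac{K_0+K_1}{1-\theta}.
\]
By convexity, replacing $P_{\tilde M|N_0}$ with $P_{\tilde M|N}$ does not increase the left side.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:digital}}
\label{app:digital}

The digital region is defined by single-letter Markov chains $U-V-A-(B,E)$ and $Q-T-X-(Y,Z)$, where $X$ has variance at most $1$. Its conditions include $I(U;A|B)\le I(Q;Y)$, $\mmse(A|VB)\le D$ and
\[
\tfrac12\log\tfrac1{D_E}\ge I(A;UE)+\big[I(V;A|UB)-I(T;Y|Q)+I(T;Z|Q)\big]_+ .
\]
Define $q\ge1$ and $w\in[0,1]$ by $q+b=\exp\{2I(A;UB)\}$ and $1+yw=\exp\{2I(X;Y|Q)\}$. Put $u=1-w$ and
\[
f_B=(q+b)(1-g_yu),\qquad f_E=(q+e)(1-g_zu).
\]
The first condition gives $f_B\le1+b$. The second gives $2I(V;A|UB)\ge-\log(D(q+b))$. Lemma~\ref{lem:facts}(c) gives $\exp\{2I(A;UE)\}\ge q+e$. Since $Z$ is a degraded version of $Y$, Lemma~\ref{lem:facts}(a) gives
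\[
I(T;Y|Q)-I(T;Z|Q)\le I(X;Y|Q)-I(X;Z|Q)\le\tfrac12\log\tfrac{1+yw}{1+zw}.
\]
Together these inequalities yield
\[
\frac1{D_E}\ge\frac{f_E}\rho,\qquad\text{where }\rho=\min\Big\{1-g_zu,\ \frac{f_B}{(1+b)(1+\tau)}\Big\}\le\frac1{1+\tau}.
\]
Let $c=\min\{e-b,(\kappa-1)(1+b)\}$. Then
\[
f_E-f_B=(e-b)(1-g_zu)+(q+b)(\kappa-1)g_zu\ge(e-b-c)(1-g_zu)+c .
\]
Dividing by $\rho$ gives
\[
\frac1{D_E}\ge(1+b)(1+\tau)+(e-b-c)+c(1+\tau)=1+e+\tau(1+b+c).
\]
Since $1+b+c=\min\{1+e,\kappa(1+b)\}$, this proves Proposition~\ref{prop:digital}.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{wz} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, 1976.
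\bibitem{merhav} N.~Merhav, ``Shannon's secrecy system with informed receivers and its application to systematic coding for wiretapped channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{vps} J.~Villard, P.~Piantanida, and S.~Shamai (Shitz), ``Secure transmission of sources over noisy channels with side information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1201.2315.
\bibitem{eu} E.~Ekrem and S.~Ulukus, ``Secure lossy transmission of vector Gaussian sources,'' arXiv:1108.3544.
\bibitem{bp} G.~Bagherikaram and K.~N. Plataniotis, ``Secure hybrid digital-analog coding with side information at the receiver,'' arXiv:1110.3365.
\bibitem{kmt} D.~Kozlov, M.~Mirmohseni, and R.~Tafazolli, ``Secure semantic communication over wiretap channels: Rate-distortion-equivocation tradeoff,'' arXiv:2509.12142.
\bibitem{cbg} Y.~Chen, H.~Boche, and M.~Geitz, ``Hierarchical joint source-channel coding with constrained information leakage,'' arXiv:2604.21673.
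\bibitem{wnc} M.~P. Wilson, K.~Narayanan, and G.~Caire, ``Joint source channel coding with side information using hybrid digital analog codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{mlk} P.~Minero, S.~H. Lim, and Y.-H. Kim, ``A unified approach to hybrid coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{az} E.~Abbe and L.~Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{owz} R.~O'Donnell, Y.~Wu, and Y.~Zhou, ``Optimal lower bounds for locality sensitive hashing (except when $q$ is tiny),'' arXiv:0912.0250.
\bibitem{borell} C.~Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.
\bibitem{lvv} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2.
\bibitem{gsv} D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
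\bibitem{pp} M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{costa} M.~H.~M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.
\bibitem{leg} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1701.02827.
\bibitem{la} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021; arXiv:1812.03616.
\bibitem{talagrand} M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.
\end{thebibliography}

\end{document}
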